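\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\Tr}{\mathrm{Trans}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Nilspaces, nilmanifolds and small groups of translations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Antol\'{\i}n Camarena and Szegedy proved that a compact $k$-step nilspace is an inverse limit of finite rank nilspaces, and that a nilspace whose structure groups are tori is a filtered nilmanifold. We give a short proof of both statements from the axioms. The new point is that they have a common source: small translations lift through an extension by a Lie group. This fact was known to produce the nilmanifold. We show that it also produces the inverse limit, because the finite rank factors can be obtained by dividing $k$ times by a small compact group of translations. The separate theory previously needed for the inverse limit theorem can therefore be omitted.
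\end{abstract}

\tableofcontents

\section{Introduction}

The theorem proved in this paper recognizes the following spaces from a few axioms.

\begin{definition}
A {\bf $k$-step nilmanifold} is a compact coset space $G/\Gamma$, where $G$ is a Lie group that is nilpotent of class at most $k$ and $\Gamma$ is a discrete subgroup.
\end{definition}

Nilmanifolds govern multiple ergodic averages \cite{HK1,Z} and the Gowers norms. Host and Kra \cite{HK2} proposed to study them through their parallelepipeds. Antol\'{\i}n Camarena and Szegedy \cite{ACS} developed this proposal into the theory of nilspaces and proved its structure theorem. Candela \cite{C1,C2} wrote a detailed version of their proof, and Gutman, Manners and Varj\'u \cite{GMV1,GMV2,GMV3} gave another one. Later work, such as \cite{CGS1,CGS2,CGS3}, builds on the theorem.

We recall the axioms. Let $Q^n=\{0,1\}^n$, ordered coordinatewise, and let $|v|$ be the number of ones in $v$. A {\bf cube morphism} $Q^n\to Q^m$ is a map each of whose coordinates has the form $0$, $1$, $v_l$ or $1-v_l$. A {\bf cubespace} is a nonempty set $N$ with sets $C^n(N)$ of maps $Q^n\to N$, called {\bf cubes}, such that $C^0(N)=N$ and the first axiom below holds. A {\bf corner} is a map $Q^n\setminus\{1^n\}\to N$ that is a cube on each face $\{v_l=0\}$. A {\bf nilspace} is a cubespace satisfying all three axioms.

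\begin{enumerate}
\item {\bf (composition)} A cube precomposed with a cube morphism is a cube.
\item {\bf (ergodicity)} Every pair of points is a $1$-dimensional cube.
\item {\bf (gluing)} Every corner can be completed to a cube.
\end{enumerate}

A nilspace is {\bf $k$-step} if corners of dimension $k+1$ have unique completions. Thus a $0$-step nilspace is a point. A nilspace is {\bf compact} if it is a compact metrizable space and all the sets $C^n(N)$ are closed. A {\bf morphism} is a map that takes cubes to cubes. Morphisms of compact nilspaces are assumed to be continuous.

A compact $k$-step nilspace has $k$ structure groups, which are compact and abelian. We construct them below. The nilspace has {\bf finite rank} if they are all Lie groups, and it is {\bf torsion free} if they are all connected. These conditions say that the dual groups are finitely generated and torsion free, respectively. The structure theorem of \cite{ACS} has two parts.

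\begin{enumerate}
\item Every compact $k$-step nilspace is an inverse limit of finite rank nilspaces along fiber surjective morphisms (theorem \ref{invlim}).
\item The translations of a finite rank nilspace form a Lie group, and the connected components of the nilspace are nilmanifolds. A torsion free finite rank nilspace is a nilmanifold whose cubes come from the filtration of this group by height (theorem \ref{nilman}).
\end{enumerate}

Section 2 contains the algebra and section 3 the topology. No result about nilspaces is assumed. Besides Haar measure and basic facts on topological groups, we use two classical theorems.

\medskip
\noindent{\bf Peter--Weyl theorem} (see \cite{T}). {\it Every neighborhood of the identity in a compact Hausdorff group contains a closed normal subgroup whose quotient is a Lie group.}

\medskip
\noindent{\bf Extension theorem} (\cite{Gl,Iw}). {\it If a Hausdorff group $G$ has a compact normal subgroup $H$ such that $H$ and $G/H$ are Lie groups, then $G$ is a Lie group.}

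\subsection{The role of translations in the structure theorem}

In the earlier proofs the inverse limit theorem needs machinery of its own. One starts from a finite rank factor of the $(k-1)$-step factor and has to build an extension over it. In \cite{ACS,C2} this is done by averaging a measurable cocycle along the fibers of the factor map. A compact nilspace is then rebuilt from the averaged cocycle by means of continuous systems of measures. In \cite{GMV3} it is done with straight sections, which rest on a strengthened cocycle theorem from \cite{GMV2}. In both approaches translations are used for the second part of the structure theorem.

We work in the opposite direction, from the top structure group downwards, and we only form orbit spaces. Suppose that the structure groups above level $j$ are already Lie groups. Then a small subgroup of the $j$-th structure group, with Lie quotient, lifts to a compact group of translations of the whole nilspace (lemma \ref{smallgroup}). Dividing by this group makes the $j$-th structure group a Lie group too. The lifting uses proposition \ref{lift}, which the second part needs anyway. The division uses lemma \ref{quot}, which is needed anyway to construct the characteristic factors. As a result we use no measurable cocycles, relative cocycle theorem or straight sections, and we never construct a nilspace from a cocycle. To my knowledge this derivation is new.

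The other ingredients are shortened forms of known arguments.

\begin{itemize}
\item The characteristic factors, the structure groups and the translations come from \cite{HK2,ACS}. A categorical treatment of the first two is in \cite{BR}. We obtain the top structure group directly as a group of translations, so that its group law and its action need no separate construction.
\item Fibrations, the discrepancy $\Delta$ and the use of continuous maps throughout come from \cite{GMV1,GMV2}. Lemmas \ref{replace} and \ref{crit} have counterparts there and in \cite{ACS}.
\item The averaging in lemma \ref{average}, the lifting of small translations, and the passage from it to theorem \ref{nilman} follow the outline of \cite{ACS} and \cite{GMV2}. We replace the $3$-cubes by ordinary cubes, and Gleason's theorem on local sections by a center of mass.
\item Lemma \ref{quot} is a simple case of the quotients by fiber-transitive groups in \cite{CGS2}. Lemma \ref{rigid}, and its use for factoring maps, come from \cite{CGS1}.
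\item Lifting compact groups of symmetries through an extension is a familiar device in ergodic theory \cite{HK1,Z}. For certain $2$-step coset spaces, inverse limits are obtained from small compact subgroups in \cite{JT}.
\end{itemize}

The theorems of \cite{ACS} on countability and on almost morphisms are not needed for the structure theorem, and we do not treat them.

\subsection{Nilmanifolds as nilspaces}

A {\bf filtration} of a group $G$ is a chain $G=G_1\supseteq G_2\supseteq\dots$ of subgroups with $[G_i,G_j]\subseteq G_{i+j}$. For a face $F\subseteq Q^n$ let $g^F\in G^{Q^n}$ be equal to $g$ on $F$ and to $1$ elsewhere. Let $C^n(G_\bullet)$ be the group generated by the elements $g^F$, where $g\in G_i$ and $F$ has codimension at most $i$. The {\bf cubes given by the filtration} on $G/\Gamma$ are the maps $v\mapsto\gamma(v)\Gamma$ with $\gamma\in C^n(G_\bullet)$.

\section{Abstract nilspaces}

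Let $c_0,c_1:Q^n\to N$ be two maps. We write $[c_0,c_1]$ for the map on $Q^{n+1}$ that has $c_0$ and $c_1$ as opposite faces. Any coordinate may serve as the new one. We write $(c_0,c_1)_i$ for the map on $Q^n\times Q^i$ whose value at $(v,w)$ is $c_1(v)$ if $w=1^i$ and $c_0(v)$ otherwise. If $c$ is a cube, then so are $[c,c]$ and $(c,c)_i$. We often omit the sign $\circ$.

\subsection{Fibrations and concatenation}

\begin{definition}
A morphism of cubespaces $p:N\to M$ is a {\bf fibration} if, for every corner $f$ in $N$, every completion of $pf$ is the image of a completion of $f$. The case $n=0$ is included and says that $p$ is onto.
\end{definition}

A {\bf partial cube} is a map on a downward closed set $S\subseteq Q^n$ that is a cube on the face $\{w\le v\}$ for every $v\in S$. Cubes and corners are partial cubes.

\begin{lemma}\label{fib}
Let $p:N\to M$ be a fibration.
\begin{enumerate}
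\item Let $f$ be a partial cube in $M$. Every partial cube in $N$ that lifts a restriction of $f$ extends to a partial cube that lifts $f$. In particular cubes and corners lift.
\item If $N$ is a $k$-step nilspace, then so are $M$ and the fibers of $p$.
\item A map $q$ from $M$ to a cubespace is a fibration if and only if $qp$ is one.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, add the missing vertices $v$ in order of increasing $|v|$. Each step completes a corner of the face $\{w\le v\}$.

For the second part, $M$ is ergodic because $p$ is onto. A corner in $M$ can be lifted, completed and projected. Every completion in $M$ arises from this one lifted corner, so uniqueness passes to $M$. A corner in a fiber has a completion above the constant cube, and this completion lies in the fiber.

For the third part, compositions of fibrations are clearly fibrations. If $qp$ is a fibration, then $q$ is a morphism because cubes lift along $p$. Given a corner $f$ in $M$ and a completion $c$ of $qf$, lift $f$ to $N$, complete it above $c$, and apply $p$.
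\end{proof}

The gluing axiom says that the map to a point is a fibration. So every partial cube in a nilspace extends to a cube. From now on $N$ is a nilspace.

\begin{lemma}[Concatenation]\label{concat}
If $[c_0,c_1]$ and $[c_1,c_2]$ are cubes, then so is $[c_0,c_2]$.
\end{lemma}

\begin{proof}
Place $c_1,c_0,c_2$ on the faces of $Q^n\times Q^2$ above $00,10,01$, respectively. This is a partial cube. Extend it to a cube and restrict to $Q^n\times\{10,01\}$, which is the image of a cube morphism.
\end{proof}

\begin{lemma}[Replacement]\label{replace}
Let $b$ be the restriction of a cube $c$ to a face $F$ of codimension $i$, and let $b':F\to N$ be any map. Replacing $b$ by $b'$ in $c$ gives a cube if and only if $(b,b')_i$ is a cube.
\end{lemma}

\begin{proof}
By symmetry we may assume that $F=Q^m\times\{1^i\}$. Write $c=[c_0,c_1]$ along one of the last $i$ coordinates. The replacement turns $c$ into a map $[c_0,c_1']$. By lemma \ref{concat}, this is a cube if and only if $[c_1,c_1']$ is one. So the question is unchanged if we substitute $[c_1,c_1]$ for $c$. After doing this along each of the last $i$ coordinates we have $c=(b,b)_i$.
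\end{proof}

For points $x,y$ we write $x\sim_i y$ if $(x,y)_{i+1}$ is a cube. By lemma \ref{replace}, a value $x$ at one vertex of an $(i+1)$-dimensional cube can be changed to $y$ exactly when $x\sim_i y$. Hence $\sim_i$ is an equivalence relation, and $N$ is $k$-step exactly when $\sim_k$ is trivial. Restriction to a face shows that $\sim_{i+1}$ implies $\sim_i$.

Morphisms preserve $\sim_i$. A fibration $p$ is moreover {\bf fiber surjective}, meaning that it maps every $\sim_i$ class onto a $\sim_i$ class. Indeed, if $px\sim_i y$, then the constant corner at $x$ can be completed above $(px,y)_{i+1}$.

\subsection{Translations}

For a map $g:N\to N$ and a face $F$, let $g^Fc$ be obtained from $c$ by applying $g$ to the values on $F$.

\begin{definition}
A map $g:N\to N$ is a {\bf translation of height} $i\ge1$ if $g^Fc$ is a cube for every cube $c$ and every face $F$ of codimension at most $i$.
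\end{definition}

It is equivalent to require codimension exactly $i$, since we can add dummy coordinates and subdivide $F$. Translations are morphisms, and those of height $i$ are closed under composition.

\begin{lemma}\label{crit}
Let $N$ be $k$-step and $1\le i\le k$. A map $g$ is a translation of height $i$ if and only if $(c,gc)_i$ is a cube for every $c\in C^{k+1-i}(N)$.
\end{lemma}

\begin{proof}
For necessity, apply $g$ on a face of $(c,c)_i$. For sufficiency, lemma \ref{replace} shows that $g^F$ preserves $C^{k+1}(N)$ if $F$ has codimension $i$. By subdivision the same holds for smaller codimension. Cubes of lower dimension are handled by adding dummy coordinates.

For higher dimensions it is enough to show that a map $c:Q^n\to N$ with $n>k+1$ is a cube if all its $(k+1)$-dimensional faces are cubes. By induction on $n$, the restriction of $c$ to $Q^n\setminus\{1^n\}$ is a corner. Any completion agrees with $c$ at $1^n$, by uniqueness on a $(k+1)$-dimensional face through $1^n$.
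\end{proof}

\begin{lemma}\label{top}
Let $N$ be $k$-step with $k\ge1$, and let $A$ be the set of translations of height $k$.
\begin{enumerate}
\item $A$ is an abelian group that acts freely, and its orbits are the $\sim_{k-1}$ classes. Writing $x+a$ for $a(x)$, we have
\begin{equation}\label{star}
[(x,x+a)_k,(y,z)_k]\in C^{k+1}(N)\iff z=y+a.
\end{equation}
\item Every translation commutes with $A$.
\item If $\phi:N\to N'$ is a morphism of $k$-step nilspaces, then $\phi(x+a)=\phi(x)+\alpha(a)$ for a homomorphism $\alpha:A\to A'$. If $\phi$ is a fibration, then $\alpha$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\sim_{k-1}x'$. For each $y$ there is a unique point $g(y)$ such that $[(x,x')_k,(y,g(y))_k]$ is a cube. Indeed, the other vertices form a corner, whose faces are $(x,x')_k$ and the edge $[x,y]$ with dummy coordinates. Clearly $g(x)=x'$. By concatenation, $[(y,g(y))_k,(z,g(z))_k]$ is a cube for all $y,z$. So $g\in A$ by lemma \ref{crit}.

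Conversely, if $a\in A$ then $[(x,a(x))_k,(y,a(y))_k]$ is a cube for all $x,y$. Hence $x\sim_{k-1}a(x)$, and $a$ is the map just constructed from this pair. So for every related pair exactly one element of $A$ takes the first point to the second. It follows that $A$ is a group acting freely with the stated orbits, and that (\ref{star}) holds.

Apply a translation $g$ to the second half of the cube $[(x,x+a)_k,(x,x+a)_k]$. Then (\ref{star}) gives $g(x+a)=g(x)+a$. In particular $A$ is abelian.

Finally, $\phi(x+a)=\phi(x)+a'$ for some $a'\in A'$, because $\phi$ preserves $\sim_{k-1}$. Applying $\phi$ to the cube in (\ref{star}) shows that $a'$ does not depend on $x$. So $a\mapsto a'$ is a homomorphism, and it is onto if $\phi$ is fiber surjective.
\end{proof}

\subsection{Quotients and the bundle decomposition}

Let $K$ be an abelian group. Every map $u:Q^n\to K$ is uniquely of the form $u(w)=\sum_{v\le w}u_v$. Let $P^n_j(K)$ be the group of polynomials of degree at most $j$, that is, of those $u$ with $u_v=0$ for $|v|>j$. The values of such a polynomial on $\{|v|\le j\}$ can be prescribed arbitrarily. The group $P^n_j(K)$ is generated by the maps $a1_F$, where $a\in K$ and $F$ has codimension at most $j$. In particular, precomposition with a cube morphism does not raise the degree. Put
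$$\sigma(u)=\sum_v(-1)^{|v|}u(v).$$
Then $P_j^{j+1}(K)$ is the kernel of $\sigma$.

\begin{lemma}[Quotients]\label{quot}
Let $N$ be $k$-step. Let $K$ be an abelian group of translations of height $j$ such that $x\sim_j x+a$ never holds for $a\in K\setminus\{0\}$. Define the cubes of $N/K$ to be the images of the cubes of $N$. Then $p:N\to N/K$ is a fibration onto a $k$-step nilspace. The cubes with the same image as $c\in C^n(N)$ are exactly the maps $c+u$ with $u\in P^n_j(K)$.
\end{lemma}

\begin{proof}
Each $c+u$ is a cube by the definition of height. Let $f$ be a cube or a corner such that $pf=pc$ on the domain of $f$. Choose $u\in P^n_j(K)$ such that $f=c+u$ at all vertices of the domain with $|v|\le j$.

Suppose that $f$ and $c+u$ differ somewhere, and let $v$ be a minimal such vertex. Then $|v|>j$. On the face $\{w\le v\}$ we have two cubes that differ only at $v$. So their values at $v$ are related by $\sim_{|v|-1}$, and hence by $\sim_j$. These values also lie in one $K$-orbit, which contradicts the hypothesis.

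Thus $f=c+u$ on the domain of $f$. For cubes this is the last assertion, and for corners it says that $p$ is a fibration. Lemma \ref{fib} shows that $N/K$ is a $k$-step nilspace.
\end{proof}

The lemma applies to $K=A$ with $j=k$. From now on we write
$$\pi:N\to M=N/A.$$
The nilspace $M$ is $(k-1)$-step, because $\pi$ is fiber surjective and collapses the $\sim_{k-1}$ classes. Repeating the construction gives the {\bf bundle decomposition}
$$N=N_k\to N_{k-1}\to\dots\to N_0,\qquad N_{i-1}=N_i/A_i.$$
Here the {\bf structure group} $A_i=A_i(N)$ consists of the translations of height $i$ of $N_i$. For $i<k$ the fibers of $\pi$ lie in $\sim_i$ classes, so the preimage of a $\sim_i$ class is a single class. By induction $N_i=N/\!\sim_i$. Hence these factors and groups are those of \cite{ACS}.

\begin{corollary}\label{onto}
A fibration $\phi:N\to N'$ of $k$-step nilspaces induces fibrations $\phi_i:N_i\to N_i'$ and surjective homomorphisms $\alpha_i:A_i\to A_i'$ with $\phi_i(x+a)=\phi_i(x)+\alpha_i(a)$.
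\end{corollary}

\begin{proof}
Use lemma \ref{top}(3) and lemma \ref{fib}(3) at each level, starting from the top.
\end{proof}

A translation $g$ of $N$ commutes with $A$, so it induces a map $h(g)$ on $M$. Since cubes lift, $h(g)$ is a translation of the same height.

\begin{lemma}\label{group}
The translations of height $i$ of a $k$-step nilspace form a group, which is trivial for $i>k$. These groups form a filtration.
\end{lemma}

\begin{proof}
Let $g$ have height $i$ and let $F$ have codimension at most $i$. By induction on $k$, the map $h(g)^F$ permutes $C^n(M)$. The map $g^F$ covers it and commutes with $P^n_k(A)$. This group acts simply transitively on the fibers of $C^n(N)\to C^n(M)$, so $g^F$ permutes $C^n(N)$. The case $n=0$ shows that $g$ is invertible, and then $(g^{-1})^F=(g^F)^{-1}$ preserves cubes.

If $i>k$, then $x\sim_k gx$ for all $x$, so $g=1$. Finally, a face $F$ of codimension at most $i+j$ is an intersection $F_1\cap F_2$ of faces of codimensions at most $i$ and $j$. We then have $[g_1,g_2]^F=[g_1^{F_1},g_2^{F_2}]$, where the brackets denote commutators.
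\end{proof}

\section{Compact nilspaces}

In this part $N$ is a compact $k$-step nilspace with a metric $d$. Let $\Tr_i(N)$ be the group of continuous translations of height $i$, with the topology of uniform convergence. It is a closed subgroup of the group of homeomorphisms of $N$. We put $\|g\|=\max_x d(x,gx)$.

\subsection{Continuity of the structure groups}

A map between compact metric spaces is continuous if its graph is closed. Fix $x\in N$ and let $X$ be its $\sim_{k-1}$ class, which is closed. By (\ref{star}), the map $(x',y)\mapsto y+(x'-x)$ on $X\times N$ has a closed graph. Hence all elements of $A$ are continuous, and $A=\Tr_k(N)$ is compact as a continuous image of $X$.

The difference $y-x\in A$ also has a closed graph, as a function on the compact set of pairs with $\pi x=\pi y$. It is therefore uniformly continuous. So {\it two nearby points of one fiber differ by a small element of $A$}.

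If the group $K$ in lemma \ref{quot} is a compact subgroup of $\Tr_j(N)$, then $N$ has a $K$-invariant metric, and the distance between orbits metrizes $N/K$. The cube sets of $N/K$ are images of compact sets, so $N/K$ is a compact nilspace. In particular all the $N_i$ and $A_i$ are compact. The homomorphisms $h:\Tr_i(N)\to\Tr_i(M)$ are continuous, and so are the $\alpha_i$ induced by a continuous fibration.

\subsection{Cocycles and averaging}

Let $n\ge1$. A map $\rho$ from $C^n(N)$ to an abelian group is a {\bf cocycle} if
$$\rho([c_0,c_2])=\rho([c_0,c_1])+\rho([c_1,c_2])$$
for all concatenations, along each of the $n$ coordinates. For example, a function $f$ on $N$ gives the cocycle $\partial^nf(c)=\sigma(f\circ c)$.

\begin{lemma}\label{average}
Every continuous cocycle $\rho:C^n(N)\to\mathbb{R}^r$ equals $\partial^nf$ for a continuous function $f:N\to\mathbb{R}^r$ with $\max|f|\le\max|\rho|$.
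\end{lemma}

\begin{proof}
For $c\in C^m(N)$ let
$$\Omega(c)=\{t\in C^{m+n}(N):t(v,0^n)=c(v)\text{ for all }v\in Q^m\}.$$
Let $U_m$ be the compact group of those $u\in P_k^{m+n}(A)$ that vanish on $Q^m\times\{0^n\}$. By lemmas \ref{fib}(1) and \ref{quot}, the map $\Omega(c)\to\Omega(\pi c)$ is onto and its fibers are the $U_m$-orbits.

We define probability measures $\mu_c$ on $\Omega(c)$ by induction on $k$, starting from a point mass. Namely, $\mu_c$ is the unique $U_m$-invariant Borel probability measure that projects to $\mu_{\pi c}$. It integrates a continuous function first over the orbits, by Haar measure, and then against $\mu_{\pi c}$. For a point $x$ we obtain a measure $\mu_x$ on the cubes in $C^n(N)$ with value $x$ at $0^n$. Uniqueness and induction on $k$ give two properties.

\smallskip
(a) {\it The measure $\mu_x$ depends weak-$*$ continuously on $x$.} Indeed, if $x_s\to x$, then every limit point of the measures $\mu_{x_s}$ is carried by $\Omega(x)$, is $U_0$-invariant, and projects to $\mu_{\pi x}$.

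\smallskip
(b) {\it Let $\phi:Q^n\to Q^m$ be a cube morphism and put $b(w)=(\phi(w),w)$. Then $t\mapsto t\circ b$ takes $\mu_c$ to $\mu_x$, where $x=c(\phi(0^n))$.} Indeed, $u\mapsto u\circ b$ maps $U_m$ onto $U_0$, since $u'\in U_0$ is the image of $(v,w)\mapsto u'(w)$. So the image measure is $U_0$-invariant, and by induction it projects to $\mu_{\pi x}$.

\smallskip
Put $f(x)=\int\rho\,d\mu_x$. This function satisfies the required bound, and it is continuous by (a).

Let $c\in C^n(N)$ and $t\in\Omega(c)$. Regard $t$ as a map on $(Q^2)^n$ by pairing the coordinates $v_l$ and $w_l$. A choice of an ordered pair of points in each copy of $Q^2$ defines a cube morphism $Q^n\to(Q^2)^n$, and hence a cube of $N$. Choosing $(00,10)$ in every copy gives $c$. In any one copy, the cocycle identity says that the value of $\rho$ for $(00,10)$ is its value for $(00,01)$ minus its value for $(10,01)$. Using this in all $n$ copies gives
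$$\rho(c)=\sum_{v\in Q^n}(-1)^{|v|}\rho(t\circ b_v),\qquad b_v(w)=\bigl((v_l(1-w_l))_{l\le n},\,w\bigr).$$
Integrate against $\mu_c$. By (b), the result is $\rho(c)=\sum_v(-1)^{|v|}f(c(v))$.
\end{proof}

\begin{lemma}\label{const}
Let $B$ be a compact abelian Lie group and $n\ge1$. There is a neighborhood $V$ of $0$ in $B$ such that every function $f:Y\to V$ on a nilspace $Y$ with $\partial^nf=0$ is constant.
\end{lemma}

\begin{proof}
Let $W$ be a small ball around $0$, so that a subset of $W$ closed under doubling has no nonzero element. Choose $V$ so that all signed sums of at most $2^n$ elements of $V$ lie in $W$.

Suppose that $\partial^{m+1}f=0$ with $1\le m<n$, and let $[c_0,c_1]\in C^m(Y)$. Extending the partial cube with $c_0,c_1,c_1$ above $00,10,01$ gives a cube $[[c_0,c_1],[c_1,c_2]]$. So $\partial^mf$ has the same value on $[c_0,c_1]$ and $[c_1,c_2]$, and twice this value on the cube $[c_0,c_2]$. The values of $\partial^mf$ thus form a subset of $W$ closed under doubling, and $\partial^mf=0$.

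Descending in $m$ we reach $\partial^1f=0$. By ergodicity, $f$ is constant.
\end{proof}

\subsection{Lifting small translations}

\begin{proposition}\label{lift}
Suppose that $A=A_k$ is a Lie group and $1\le i\le k$. Then $h:\Tr_i(N)\to\Tr_i(M)$ is an open map, and $A$ is open in its kernel. Consequently the induced homomorphism $\bar h:\Tr_i(N)/A\to\Tr_i(M)$ is a local isomorphism.
\end{proposition}

\begin{proof}
If $h(g)=1$, then $f(x)=gx-x$ is a function with values in $A$. For every cube $c$ the cubes $c$ and $gc$ have the same image in $M$, so $\partial^{k+1}f=0$ by lemma \ref{quot}. If $\|g\|$ is small, then $f$ is constant by lemma \ref{const}, and $g\in A$. So $A$ is open in the kernel.

It remains to lift small translations to small translations. Take an $A$-invariant metric on $N$ and the induced metric on $M$. Let $\bar g\in\Tr_i(M)$ with $\delta=\|\bar g\|>0$ small. We write $o(1)$ for quantities that tend to $0$ with $\delta$, uniformly in everything else. A neighborhood of $0$ in $A$ is identified with a ball in $\mathbb{R}^r$, where $r\ge0$, so that small elements can be added and averaged as vectors.

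\medskip
\noindent{\it A continuous lift.} Given $x\in N$, choose $y$ with $\pi y=\bar g\pi x$ and $d(x,y)\le\delta$. Put $\lambda(x,z)=\max(2\delta-d(x,z),0)$ and
$$g_0(x)=y+\frac{\int_A a\,\lambda(x,y+a)\,da}{\int_A\lambda(x,y+a)\,da}.$$
The denominator is positive, and the weight vanishes unless $a=o(1)$. So the formula makes sense, and $d(x,g_0(x))=o(1)$. Another choice of $y$ has the form $y+b$ with $b=o(1)$, and it changes the fraction by $-b$. Hence $g_0$ is well defined. The formula is continuous on the compact set of admissible pairs $(x,y)$, which projects onto $N$. Thus $g_0$ is continuous, and $\pi g_0=\bar g\pi$.

\medskip
\noindent{\it The discrepancy.} Let $E$ be the compact set of maps $e:Q^{k+1}\to N$ such that $\pi e$ is a cube. For $e\in E$ put
$$\Delta(e)=\sigma(e-c)\in A,$$
where $c$ is any cube with $\pi c=\pi e$. By lemma \ref{quot}, this does not depend on $c$, and it vanishes exactly when $e$ is a cube. Clearly $\Delta(e+u)=\Delta(e)+\sigma(u)$. The graph of $\Delta$ is a continuous image of the compact set of such pairs $(e,c)$, so $\Delta$ is continuous.

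The function $\Delta$ is also additive under concatenation. Let $[e_0,e_1]$ and $[e_1,e_2]$ be in $E$. By lemma \ref{fib}(1), we can lift their images to cubes $[c_0,c_1]$ and $[c_1,c_2]$ with a common face $c_1$. Then $[c_0,c_2]$ is a cube too, and additivity follows from the formula
$$\Delta([e_s,e_{s'}])=\sigma(e_s-c_s)-\sigma(e_{s'}-c_{s'}),\qquad s<s'.$$

\medskip
\noindent{\it The correction.} Let $n=k+1-i$. For $c\in C^n(N)$ the map $(c,g_0c)_i$ lies in $E$, because $\bar g$ has height $i$. So
$$\rho(c)=\Delta\bigl((c,g_0c)_i\bigr)$$
is a continuous cocycle. Since $\Delta$ is uniformly continuous and vanishes at $(c,c)_i$, we have $\rho=o(1)$. We may therefore regard $\rho$ as a cocycle with values in $\mathbb{R}^r$. Lemma \ref{average} gives $\rho=\partial^nf$ with $f$ continuous and $f=o(1)$. Put $g(x)=g_0(x)-(-1)^if(x)$. Then
$$\Delta\bigl((c,gc)_i\bigr)=\rho(c)-\partial^nf(c)=0.$$
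By lemma \ref{crit} we have $g\in\Tr_i(N)$. Moreover $h(g)=\bar g$ and $\|g\|=o(1)$.
\end{proof}

\subsection{The inverse limit theorem}

For $1\le j\le k$ let $\eta:\Tr_j(N)\to\Tr_j(N_j)=A_j$ be the composition of the maps $h$. The next lemma connects translations with inverse limits.

\begin{lemma}\label{smallgroup}
Suppose that $A_{j+1},\dots,A_k$ are Lie groups. Then every neighborhood of $1$ in $\Tr_j(N)$ contains a compact subgroup $K$ such that $\eta$ is injective on $K$ and $A_j/\eta(K)$ is a Lie group.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=j$ this is the Peter--Weyl theorem, so let $k>j$.

By proposition \ref{lift}, there is a symmetric open neighborhood $W$ of $1$ in $\Tr_j(N)/A$ such that $W^3$ meets the kernel of $\bar h$ trivially, and $\bar h$ maps $W$ homeomorphically onto an open set. By induction, $\bar h(W)$ contains a compact group $K_0$ that satisfies the lemma for $M$. The set $W\cap\bar h^{-1}(K_0)$ is compact. It is also a subgroup: if $g_1,g_2,g_3$ belong to it and $\bar h(g_3)=\bar h(g_1g_2^{-1})$, then $g_3^{-1}g_1g_2^{-1}$ lies in $W^3\cap\ker\bar h$ and is trivial. Let $L$ be the preimage of this subgroup in $\Tr_j(N)$. Since $A$ is compact, $L$ is a compact group, and $h$ maps it onto $K_0$ with kernel $A$.

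By the Peter--Weyl theorem, $L$ has arbitrarily small closed normal subgroups $K$ such that $L/K$ is a Lie group. A Lie group has no small subgroups, so we may assume that $K\cap A$ is trivial. Then $h$ embeds $K$ in $K_0$, and so $\eta$ is injective on $K$. The group $\eta(L)/\eta(K)$ is a quotient of $L/K$, so it is a Lie group. The group $A_j/\eta(L)$ is a Lie group by the choice of $K_0$. Hence their extension $A_j/\eta(K)$ is a Lie group.
\end{proof}

\begin{lemma}\label{approx}
For every $\epsilon>0$ there is a fibration from $N$ onto a compact $k$-step nilspace of finite rank whose fibers have diameter less than $\epsilon$.
\end{lemma}

\begin{proof}
For $j=k,k-1,\dots,0$ we construct a fibration $\phi:N\to X$ with fibers of diameter less than $\epsilon$, such that $A_i(X)$ is a Lie group for all $i>j$. For $j=k$ take the identity map.

Suppose that $\phi$ has been constructed for some $j\ge1$. By compactness there is $\delta>0$ such that $d(\phi x,\phi y)\le\delta$ implies $d(x,y)<\epsilon$. Lemma \ref{smallgroup} gives a group $K\subseteq\Tr_j(X)$ whose elements satisfy $\|g\|\le\delta$. It is abelian because it embeds in $A_j(X)$. If $g\in K$ and $x\sim_j gx$, then $\eta(g)$ fixes a point of $X_j$. So $\eta(g)$ is trivial and $g=1$. Hence lemma \ref{quot} applies, and $p:X\to X/K$ is a fibration. The fibers of $p\phi$ have diameter less than $\epsilon$.

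By corollary \ref{onto}, each $A_i(X/K)$ is a quotient of $A_i(X)$. For $i=j$ the quotient map kills $\eta(K)$, because $pg=p$ for $g\in K$. Therefore $A_i(X/K)$ is a Lie group for all $i\ge j$.
\end{proof}

To arrange these factors in an inverse system we need one more observation.

\begin{lemma}\label{rigid}
If $N$ has finite rank, then there is $\delta>0$ such that every morphism $\phi$ from a nilspace $Y$ to $N$ whose image has diameter less than $\delta$ is constant.
\end{lemma}

\begin{proof}
By induction on $k$, the map $\pi\phi$ is constant if $\delta$ is small. Fix $y_0\in Y$. The function $f(y)=\phi(y)-\phi(y_0)$ takes small values in $A$, and $\partial^{k+1}f=0$ by lemma \ref{quot}. Now apply lemma \ref{const}.
\end{proof}

\begin{theorem}[Inverse limit theorem]\label{invlim}
Every compact $k$-step nilspace $N$ is isomorphic to the inverse limit of a sequence $X^{(1)}\leftarrow X^{(2)}\leftarrow\cdots$ of compact $k$-step nilspaces of finite rank. The maps of the system and the projections $N\to X^{(m)}$ are fibrations, and hence fiber surjective morphisms.
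\end{theorem}

\begin{proof}
Use lemma \ref{approx} to choose fibrations $\phi_m:N\to X^{(m)}$ one after another, with fibers of diameter less than $1/m$. The fibers of $\phi_{m+1}$ are nilspaces by lemma \ref{fib}(2). Since $\phi_m$ is uniformly continuous, lemma \ref{rigid} lets us take these fibers so small that $\phi_m$ is constant on each of them. Then $\phi_m=\psi_m\phi_{m+1}$ for some map $\psi_m$. This map is continuous by compactness, and it is a fibration by lemma \ref{fib}(3).

The resulting morphism $N\to\varprojlim X^{(m)}$ is injective because the fibers shrink. It is onto because nested nonempty compact sets intersect. So it is a homeomorphism. Finally, let $c:Q^n\to N$ be a map such that $\phi_mc$ is a cube for every $m$. Lifting $\phi_mc$ shows that $c$ is within $1/m$ of a cube. Since $C^n(N)$ is closed, $c$ is a cube.
\end{proof}

\subsection{Nilspaces as nilmanifolds}

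\begin{theorem}\label{nilman}
Let $N$ be a compact $k$-step nilspace of finite rank. Let $G_i$ be the identity component of $\Tr_i(N)$, let $G=G_1$, and let $\Gamma$ be the stabilizer in $G$ of a point $x\in N$.
\begin{enumerate}
\item Each $\Tr_i(N)$ is a Lie group. The $G_i$ form a filtration of $G$ by closed subgroups, and $G_{k+1}$ is trivial.
\item The group $\Gamma$ is discrete. The map $G\to N$, $g\mapsto gx$, is open, and its image is the connected component of $x$. So this component is the $k$-step nilmanifold $G/\Gamma$.
\item If $N$ is torsion free, then $N=G/\Gamma$, and the cubes of $N$ are the cubes given by the filtration. Moreover $\Gamma\cap G_i$ is cocompact in $G_i$ for every $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $\bar G_i$ denote the corresponding groups for $M$.

\smallskip
(1) Let $i\le k$. By proposition \ref{lift}, the group $\Tr_i(N)/A$ is locally isomorphic to the Lie group $\Tr_i(M)$, so it is a Lie group. By the extension theorem, so is $\Tr_i(N)$. In particular $G_i$ is open in $\Tr_i(N)$. Its image under $h$ is then an open connected subgroup, which means that
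\begin{equation}\label{surj}
h(G_i)=\bar G_i.
\end{equation}
By lemma \ref{group}, the group $G_{k+1}$ is trivial, and the commutators of elements of $G_i$ and $G_j$ form a connected subset of $\Tr_{i+j}(N)$ containing $1$. So they lie in $G_{i+j}$.

\smallskip
(2) Let $g\in\Gamma$ be small. Then $h(g)$ is small and fixes $\pi x$, so $h(g)=1$ by induction. Proposition \ref{lift} gives $g\in A$. Since $A$ acts freely, $g=1$. Thus $\Gamma$ is discrete.

Let $y$ be close to $x$. By induction $\pi y=\bar g\pi x$ with $\bar g\in\bar G_1$ small, and $\bar g$ has a small lift $g$ by proposition \ref{lift}. The points $y$ and $gx$ are close and lie in one fiber, so $y=gx+a$ with $a\in A$ small. The translation $ag$ is small, so it belongs to $G$, and it takes $x$ to $y$. Hence the orbit map is open. As $x$ was arbitrary, all $G$-orbits are open and connected. They are therefore the components of $N$, which are compact.

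\smallskip
(3) Now $A$ is connected, so $A\subseteq G_k$. For $\gamma\in C^n(G_\bullet)$ write $\gamma x$ for the map $v\mapsto\gamma(v)x$. This is a cube, as we see by applying the generators one at a time to the constant cube.

Conversely, let $c\in C^n(N)$. By induction $\pi c=\bar\gamma\,\pi x$ with $\bar\gamma\in C^n(\bar G_\bullet)$. By (\ref{surj}) we can lift $\bar\gamma$, one generator at a time, to some $\gamma\in C^n(G_\bullet)$. Lemma \ref{quot} gives $c=\gamma x+u$ with $u\in P^n_k(A)$. Since $A\subseteq G_k$, we have $u\in C^n(G_\bullet)$, and $c=(u\gamma)x$ has the required form. The case $n=0$ shows that $G$ is transitive.

Finally, for $i\le k$ the inclusion $A\subseteq G_i$ and (\ref{surj}) give $G_ix=\pi^{-1}(\bar G_i\pi x)$. This set is compact by induction. The group $G_i$ is locally compact and $\sigma$-compact, so by Baire's theorem its orbit $G_ix$ is homeomorphic to $G_i/(\Gamma\cap G_i)$.
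\end{proof}

\begin{corollary}
A compact $k$-step nilspace with connected structure groups is an inverse limit, along fibrations, of $k$-step nilmanifolds whose cubes are given by filtrations.
\end{corollary}

\begin{proof}
By corollary \ref{onto}, the factors in theorem \ref{invlim} have connected structure groups. So theorem \ref{nilman}(3) applies to them.
\end{proof}

\end{document}
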